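# A data-rate theorem for nonlinear stochastic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the information rate needed to give a nonlinear stochastic plant a stationary law is at least the lower semicontinuous envelope of the sum of its positive Lyapunov exponents. The plant need only be $C^1$ with bounded Jacobian. No hyperbolicity, splitting, invertibility or ergodicity is assumed. For every such plant with additive control and noise, the bound is exact in the small-noise limit. If the plant is also bi-Lipschitz and homogeneous at infinity, we find the exact capacity threshold for stabilization over discrete memoryless channels at every noise level. Time-invariant policies achieve it. Finally, we show that for general plants no capacity threshold exists.

## 1. Problem and results

Logarithms are base 2, $B_r$ is the closed Euclidean ball of radius $r$ about $0$, and $\operatorname{spr}$ is the spectral radius.

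A plant
$$x_{t+1}=f(x_t,u_t,w_t),\qquad x_t\in\mathbb R^N,\tag{1}$$
is controlled over a channel with finite alphabets. The encoder chooses the input $q_t$ from $(x_{\le t},y_{<t})$. The controller chooses $u_t$ from the outputs $y_{\le t}$. Given $(q_{\le t},y_{<t})$, the output $y_t$ is independent of $x_0$ and of the noise sequence $w$. The initial state has a density and is independent of $w$.

The *information rate* of the loop is
$$\mathcal I=\liminf_n I_n/n,\qquad I_n=\sum_{t<n}I(q_{\le t};y_t\mid y_{<t}).$$
It is at most the capacity $C$ for discrete memoryless channels (DMCs) and for the Class A channels with memory of [1].

Yüksel [1] asked which channels allow the state to be made stationary, ergodic or asymptotically mean stationary (AMS).

### Previous results

For linear plants the threshold is the sum of $\log|\alpha|$ over the unstable eigenvalues $\alpha$ [2, 3, 4]. For nonlinear stochastic plants, the known general bounds use determinants.

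- Yüksel [1] proved $C\ge\inf\log|\det Df|$ for AMS. He proved $C\ge\mathbb E\log|\det Df|$, averaged over the stationary law, for positive Harris recurrent loops with sublinear entropy growth. He showed that $C>N\log a+1$ suffices over a noiseless channel, where $a$ is a Lipschitz-type constant.
- Kawan and Yüksel [5] refined the AMS bound and conjectured that the averaged bound holds for all AMS loops. Garcia, Kawan and Yüksel [6] proved it for ergodic AMS loops, over noiseless channels and, for scalar plants, over DMCs.
- The same authors [7] gave a refinement by principal minors, aimed at plants that split into stable and unstable coordinates. Some splitting is needed there, since a stable matrix can have large principal minors.

For deterministic plants, exact formulas are known near equilibria [8] and on hyperbolic control sets [9]. Kawan [10] has a lower bound on uniformly hyperbolic sets that is tight in two extreme cases. Atay, Chandrasekaran and Kostina [11] express the nonlinear rate–cost function, up to a logarithmic gap, as a minimum of directed information over all causal policies.

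Section 6 of [1] lists three open problems: separating stable from unstable modes in a general plant, tightness of the converse, and stabilization over a general DMC by time-invariant policies. The last was open even for linear plants. We address all three.

### The converse

Assume that $f$ is Borel and $C^1$ in $x$, and that $D_xf=A(z)$ with $A$ bounded and continuous. Here $z$ lies in a Euclidean space $Z$ and consists of $x$ and those of $u,w$ on which the Jacobian depends.

The loop has *limit law* $\mu$ if $\frac1n\sum_{t<n}\operatorname{Law}(z_t,z_{t+1},\dots)$ converges weakly to the probability measure $\mu$. This holds whenever $(z_t)$ is AMS.

Write $\wedge G=\bigoplus_{k=0}^N\wedge^kG$. Then $\|\wedge G\|=\prod_i\max(1,s_i)$, where the $s_i$ are the singular values of $G$. For a stationary law $\mu$ on $Z^{\mathbb N}$, put
$$\Lambda(\mu)=\lim_n\frac1n\int\log\|\wedge(A(z_{n-1})\cdots A(z_0))\|\,d\mu .$$
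This is the mean sum of the positive Lyapunov exponents.

The natural guess $\mathcal I\ge\Lambda(\mu)$ is false. The plant $x_{t+1}=a\sin x_t+w_t$ with Gaussian noise is ergodic without any control, yet $\Lambda(\mu)\ge\log a-O(1)$. The correct quantity is
$$\underline\Lambda(\mu)=\sup_{\mathcal O\ni\mu}\ \inf_{\mu'\in\mathcal O}\Lambda(\mu'),$$
where $\mathcal O$ runs over weakly open sets of stationary laws.

**Theorem 1.** *For every channel and policy under which the loop has limit law $\mu$,*
$$\mathcal I\ge\underline\Lambda(\mu).$$

Every weakly continuous minorant of $\Lambda$ is therefore a lower bound on $\mathcal I$. One example is $\int\log|\det A|\,d\mu$, when $\inf|\det A|>0$. This proves the conjecture of [5] for bounded Jacobians. The same applies to a diagonal block of a block-triangular Jacobian. For linear plants, Theorem 1 is the classical bound.

### Exactness

Consider the plant
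$$x_{t+1}=f(x_t)+u_t+\sigma w_t,\qquad \sigma>0,\tag{2}$$
where $f$ is $C^1$ with bounded derivative. From now on, additive noise is i.i.d. with a continuous positive density and $\mathbb E\log(1+|w_t|)<\infty$.

A *stationary policy* has the form
$$q_t=\gamma^e(x_t,m_t),\qquad u_t=\gamma^d(m_t),\qquad m_{t+1}=\eta(m_t,y_t),$$
with countable memory. This is a case of the form considered in [1]. Call the policy *ergodic* if $(x_t,m_t)$ is an aperiodic positive Harris recurrent chain.

A *specification* is a nonempty open set $\mathcal O$ of stationary laws of the state process. For example, it may require the means of finitely many bounded continuous costs to lie strictly below given levels. Let $\mathcal I_\sigma(\mathcal O)$ be the infimum of $\mathcal I$ over all channels and policies with limit law in $\mathcal O$.

**Theorem 2.** *For every plant (2) and every specification, $\mathcal I_\sigma(\mathcal O)\ge\inf_{\mathcal O}\Lambda$ for all $\sigma$, and*
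$$\lim_{\sigma\to0}\mathcal I_\sigma(\mathcal O)=\inf_{\mu\in\mathcal O}\Lambda(\mu).$$

For a compact set $\mathcal A$ of matrices, let $\mathcal A^n$ be the set of products of length $n$, and put
$$\lambda(\mathcal A)=\inf_{n\ge1}\ \min_{G\in\mathcal A^n}\frac1n\log\operatorname{spr}(\wedge G).$$

**Theorem 3.** *In (2), suppose that $f=F$ outside a bounded set, where $F$ is bi-Lipschitz, $C^1$ off the origin, and satisfies $F(sx)=sF(x)$ for $s>0$. Let $\lambda=\lambda(\{DF(\omega):|\omega|=1\})$. For any DMC and any $\sigma>0$:*

*(a) if $C>\lambda$, there is an ergodic stationary policy;*

*(b) if $C<\lambda$, then under every policy $|x_t|\to\infty$ with positive probability.*

*Moreover, a specification $\mathcal O$ can be met for all small $\sigma$ if $C>\max(\lambda,\inf_{\mathcal O}\Lambda)$, and for no $\sigma$ if $C$ is below this maximum.*

The upper bounds come from a general coding theorem. Consider
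$$x_{t+1}=f(x_t,u_t)+\sigma w_t,\tag{3}$$
where $f$ is $L$-Lipschitz in $x$, with $L\ge2$, and $f(0,u^\circ)=0$ for some $u^\circ$.

A *steering list at scale $\rho$* is a finite set of control words of a common length, such that each point of $B_\rho$ is driven into $B_{\rho/2}$ by one of them when there is no noise. Let $\bar R$ be the infimum of $\ell^{-1}\log M$ over the pairs $(\ell,M)$ for which every scale has a list of at most $M$ words of length $\ell$.

**Theorem 4.** *Plant (3) has an ergodic stationary policy over every DMC with $C>\bar R$. In particular, this holds:*

- *for $f=Ax+Bu$ with $(A,B)$ stabilizable, when $C>\log\operatorname{spr}(\wedge A)$;*
- *for plant (2), when $C>N\log^+\sup\|Df\|$.*

Some restriction on $f$ in Theorem 3 is unavoidable.

**Theorem 5.** *For every $C_0>0$ there is a scalar plant (2), with Gaussian noise, $f$ smooth and $f'\ge1$, that can be made AMS over a noiseless channel of capacity 5 but not over some erasure channel of capacity at least $C_0$.*

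Capacity was known not to decide moment stability [12]. Theorem 5 shows that for nonlinear plants it does not even decide AMS.

**Scope.** The matching upper bounds in Theorems 2 and 3 use full actuation and unbounded controls. We do not treat moment stability or capacity exactly at the threshold.

**Sources of the ideas.** Volume converses go back to [5, 6, 8], and zooming quantizers to [13]; see also [4]. Lowering exponents by inserting a word that sends an expanding direction into a contracting one is an idea of Mañé, Bochi–Viana [14] and Bochi–Morris [15], who perturb the matrices to find such a word. Our key step is a dichotomy without perturbation: if no such word exists, Hadamard's global inverse theorem gives a volume bound.

## 2. Nonvanishing minors

Fix a compact set $\mathcal A$ of real $N\times N$ matrices, possibly singular. Let $S=\bigcup_{n\ge0}\mathcal A^n$. We identify a word $v$ over $\mathcal A$ with its product, later letters acting on the left, and write $|v|$ for its length.

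A *minor* of order $k\in\{0,\dots,N\}$ is a function $p(G)=\det(XGY)$, where $X$ is $k\times N$ and $Y$ is $N\times k$. For $k=0$ it is the constant 1. Call $p$ *nonvanishing* if it has no zero on $S$.

Let $\mathcal P$ be the linear span of the nonvanishing minors, viewed as functions on $S$. They are polynomials of degree at most $N$, so $\mathcal P$ is finite-dimensional. Choose a basis $p_1=1,p_2,\dots,p_d$ of nonvanishing minors and set
$$\Phi(G)=c_0\max_i|p_i(G)|.$$
Each $p\in\mathcal P$ satisfies $|p|\le c_p\Phi$ on $S$ for some constant $c_p$.

**Lemma 6.** *For a suitable $c_0\ge1$, we have $1\le\Phi(GG')\le\Phi(G)\Phi(G')$ on $S$.*

*Proof.* If $p$ is a nonvanishing minor and $G'\in S$, then $p(\cdot\,G')$ and $p(G'\,\cdot)$ are nonvanishing minors.

Point evaluations span the dual of $\mathcal P$. Hence there are $G_j\in S$ and $e_j\in\mathcal P$ with $p=\sum_{j=1}^dp(G_j)e_j$ for all $p\in\mathcal P$. Applying this to $p_i(\cdot\,G')$ gives
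$$p_i(GG')=\sum_j e_j(G)\,p_i(G_jG').$$
The functions $e_j$ and $p_i(G_j\,\cdot)$ are finitely many fixed elements of $\mathcal P$. So $\max_i|p_i|$ is submultiplicative up to a constant, which we take as $c_0$. ∎

**Lemma 7.** *Let $\varphi:\mathbb R^N\to\mathbb R^N$ be $C^1$ with $D\varphi\in\mathcal A^n$ everywhere. Alternatively, let $\varphi$ be injective and have these properties off a finite set. Then, for all $r>0$,*
$$\int_{B_r\cap\varphi^{-1}(B_r)}\Phi(D\varphi(x))\,dx\le c\,r^N,$$
*where $c$ does not depend on $\varphi$, $n$ or $r$.*

*Proof.* It suffices to treat one nonvanishing minor $p(G)=\det(XGY)$ of order $k\ge1$. Note that $Y$ has rank $k$. For $b\in(\operatorname{im}Y)^\perp$, put
$$\psi_b(s)=X\varphi(b+Ys),\qquad s\in\mathbb R^k.$$
The derivative of $\psi_b$ lies in $X\mathcal A^nY$, a compact set of invertible matrices.

The Hadamard–Lévy theorem [16] says that a $C^1$ self-map of $\mathbb R^k$ whose derivative has a uniformly bounded inverse is a diffeomorphism. So $\psi_b$ is injective. Under the alternative hypothesis, this argument applies to almost every $b$ when $k<N$, and injectivity is given when $k=N$.

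Changing variables gives
$$\int 1_{\{|\varphi(b+Ys)|\le r\}}\,|p(D\varphi(b+Ys))|\,ds\le\operatorname{vol}_k(XB_r)=c'r^k.$$
Integrate over $|b|\le r$. The map $(b,s)\mapsto b+Ys$ has constant Jacobian, so the claim follows. ∎

The next lemma shows that $\Phi$ detects all expansion that rare insertions cannot remove.

**Lemma 8.** *Let $g$ be a nonempty word and $\varepsilon>0$. There is a word $v$, made of copies of $g$ and extra letters from $\mathcal A$, in which the extra letters form a fraction at most $\varepsilon$ of the length and*
$$\frac{\log\operatorname{spr}(\wedge v)}{|v|}\le\frac{\log\Phi(g)}{|g|}+\varepsilon.$$

*Proof.* Consider all nonempty words made of copies of $g$ and marked extra letters. Let $e(v)$ be the fraction of extra letters, and define
$$a(v)=\lim_m\frac{\log\Phi(v^m)}{m|v|},\qquad b_k(v)=\frac{\log^+\operatorname{spr}(\wedge^kv)}{|v|}.$$
By Lemma 6 the limit exists, and $0\le a(v)\le|v|^{-1}\log\Phi(v)$. For small $\eta>0$, put
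$$J(v)=a(v)+\eta^{-1}e(v)+\eta\sum_{k=1}^Nb_k(v).$$
Choose $v$ with $J(v)<\inf J+\eta^2/2$. Comparison with $J(g)$ gives
$$a(v)\le|g|^{-1}\log\Phi(g)+O(\eta),\qquad e(v)=O(\eta).$$
It therefore suffices to prove
$$|v|^{-1}\log\operatorname{spr}(\wedge v)\le a(v)+N^2\eta.\tag{4}$$

Write the moduli of the eigenvalues of $v$ as $2^{|v|\chi_i}$, with $\chi_1\ge\dots\ge\chi_N\ge\chi_{N+1}:=-\infty$. One of the $N+1$ intervals $(j\eta,(j+1)\eta]$, $0\le j\le N$, contains no $\chi_i$. Let $k$ be the number of $\chi_i$ above that interval. The left side of (4) is
$$\sum_i\chi_i^+\le\chi_1+\dots+\chi_k+N^2\eta .$$
If $k=0$ we are done. Otherwise
$$b_k(v)=\chi_1+\dots+\chi_k>\eta,\qquad \chi_k-\chi_{k+1}>\eta.$$

Let $\Pi$ be the real spectral projection of $v$ for its top $k$ eigenvalues, and let $\tau$ be their product. Write $\Pi=YX$ with $XY=I_k$, and put $p(G)=\det(XGY)$. Then $p(v^m)=\tau^m$. If $p$ is nonvanishing, then $|\tau|^m\le c_p\Phi(v^m)$ for all $m$. This gives $b_k(v)\le a(v)$, and (4) follows.

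Suppose instead that $p(h)=0$ for some word $h$. The spectral gap gives
$$\wedge^kv^m=\tau^m\left(\wedge^k\Pi+O(2^{-m|v|\eta})\right).$$
Also $\wedge^k(\Pi h\Pi)=0$, because $\Pi h\Pi=Y(XhY)X$ has rank less than $k$. Put $v_m=v^mhv^m$, marking the letters of $h$ as extra. Then
$$\|\wedge^kv_m\|=O\big(|\tau|^{2m}2^{-m|v|\eta}\big).$$
Since $b_k(v)>\eta$, this gives $\limsup_m b_k(v_m)\le b_k(v)-\eta/2$.

For every other $j$, Gelfand's formula gives $\limsup_m b_j(v_m)\le b_j(v)$. Lemma 6 gives $\limsup_m a(v_m)\le a(v)$, and $e(v_m)\to e(v)$. Hence $\inf J\le J(v)-\eta^2/2$, contradicting the choice of $v$. ∎

Lemma 8 implies $\Phi\ge2^{n\lambda(\mathcal A)}$ on $\mathcal A^n$. So every map in Lemma 7 satisfies the escape estimate
$$\operatorname{vol}\big(B_r\cap\varphi^{-1}(B_r)\big)\le c\,r^N2^{-n\lambda(\mathcal A)}.\tag{5}$$

## 3. Proof of Theorem 1

Take $\mathcal A=\overline{A(Z)}$.

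**Step 1: periodic laws.** For $\mathbf z=(z_0,\dots,z_{n-1})$, let $\mu_{\mathbf z}$ be the law of its periodic extension with uniformly random phase. Put $g=A(z_{n-1})\cdots A(z_0)$. Then $\Lambda(\mu_{\mathbf z})=n^{-1}\log\operatorname{spr}(\wedge g)$. We claim that
$$\underline\Lambda(\mu_{\mathbf z})\le n^{-1}\log\Phi(g).\tag{6}$$

Apply Lemma 8. The spectral radius is continuous, so at a further cost of $\varepsilon$ we may take the extra letters in $A(Z)$. We obtain a word $\mathbf z'$ over $Z$, made of copies of $\mathbf z$ and a fraction at most $\varepsilon$ of other letters, with
$$\Lambda(\mu_{\mathbf z'})\le n^{-1}\log\Phi(g)+2\varepsilon.$$
The marginals of $\mu_{\mathbf z'}$ and $\mu_{\mathbf z}$ on $j$ consecutive coordinates differ by at most $j\varepsilon$ in total variation. Letting $\varepsilon\to0$ proves (6).

**Step 2: averaging.** Along the closed loop, put
$$\Psi_n=\log\Phi(A(z_{n-1})\cdots A(z_0)).$$
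Then $0\le\Psi_n\le Kn$ for $n\ge1$, where $K=\max_{\mathcal A}\log\Phi$.

Since $\Lambda$ is affine, $\underline\Lambda$ is convex. It is also lower semicontinuous. By Hahn–Banach, it is the supremum of its minorants of the form $\mu'\mapsto\int\phi\,d\mu'$ with $\phi$ bounded and continuous.

The laws $\mathbb E\,\mu_{(z_0,\dots,z_{n-1})}$ converge weakly to $\mu$, because their $j$-coordinate marginals are within $j/n$ of those of the Cesàro means. Applying (6) to each minorant gives
$$\liminf_n\mathbb E\Psi_n/n\ge\underline\Lambda(\mu).\tag{7}$$

**Step 3: information.** Let $P$ be the joint law of $x_0$ and $(w,y_{<n})$, and let $Q$ be the product of these two marginals. By the channel assumption,
$$D(P\|Q)=I(x_0;y_{<n}\mid w)\le\sum_{t<n}I(x_0,w;y_t\mid y_{<t})\le I_n.$$

Let $\pi_0$ be the density of $x_0$, and define
$$\mathcal E_n=\{|x_0|\le r,\ \pi_0(x_0)\le r,\ |x_n|\le r\}.$$
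Fixing $(w,y_{<n})$ fixes the noise and the controls. The resulting map $x_0\mapsto x_n$ satisfies Lemma 7, so
$$\mathbb E_Q\,2^{\Psi_n1_{\mathcal E_n}}\le1+cr^{N+1}.$$
The Donsker–Varadhan inequality $\mathbb E_P\Psi\le D(P\|Q)+\log\mathbb E_Q2^\Psi$ now yields
$$\mathbb E\Psi_n\le I_n+\log(1+cr^{N+1})+Kn\,P(\mathcal E_n^c).\tag{8}$$

Fix $\varepsilon\in(0,1)$. Since a limit law exists, we can choose $r$ with
$$\limsup_T\frac1T\sum_{n\le T}P(\mathcal E_n^c)<\varepsilon^2.$$
For every large $T$, some $n\in[(1-\varepsilon)T,T]$ then has $P(\mathcal E_n^c)\le\varepsilon$. As $I_T\ge I_n$, (7) and (8) give
$$\mathcal I\ge(1-\varepsilon)\big(\underline\Lambda(\mu)-K\varepsilon\big).$$
Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 4

Fix $R$ with $\bar R<R<C$, and steering lists of length $\ell$ with at most $2^{\ell R}$ words. Let $n$ be a large multiple of $\ell$.

Concatenating the lists at scales $\rho,\rho/2,\dots$ gives a set $\mathcal U_\rho$ of at most $2^{nR}$ words of length $n$. Each point of $B_\rho$ is driven into $B_{\rho/8}$ by one of them. Discard the words that do this for no point.

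Put $\Gamma=L^{n+1}$ and $\delta=1/(8\Gamma)$. Let $\Theta$ be a power of 2 in $[8\Gamma^2,16\Gamma^2]$. Put $\rho_0=\kappa\sigma$, with $\kappa$ chosen below.

### The policy

Time is divided into blocks. The memory holds a scale $\rho\in\{\rho_0,2\rho_0,4\rho_0,\dots\}$, a control word $\mathbf u$ of length $n$ or $n+1$, and the outputs received so far in the block. The block lasts $|\mathbf u|$ steps, during which the controller applies $\mathbf u$. Initially $(\rho,\mathbf u)=(\rho_0,(u^\circ)^n)$.

The first $n$ channel uses carry a message, and any remaining use carries a fixed symbol. With $\rho^-=\max(\rho/2,\rho_0)$, the decoded message determines the next block as follows.

| Message | Next scale $\rho'$ | Next word $\mathbf u'$ |
|---|---|---|
| $\mathbf v\in\mathcal U_\rho$ | $\rho^-$ | $\mathbf v$ |
| overflow | $\Theta\rho$ | $(u^\circ)^n$ |
| reset $i$, for $i=0,1$ | $\rho^-$ | $(u^\circ)^{n+i}$ |

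Let $\hat x_t$ be the noise-free prediction, from $x_t$, of the state $x'$ at the start of the next block. Let $\hat x$ be its value at the start of the current block. Then
$$|\hat x_t-\hat x|\le D,\qquad|x'-\hat x|\le D,\qquad D:=\sigma\Gamma\sum_{t\in\text{block}}|w_t|.$$

The encoder has no private memory, so it must recompute its message from $x_t$ at every step. A preamble makes these computations agree.

*Preamble.* Take $N+1$ cubic grids of side $h=\delta\rho/\sqrt N$, shifted by multiples of $\frac h{N+1}(1,\dots,1)$. The *depth* of a point in a grid is its distance to the cube boundaries. Put $d=h/(6(N+1))$. Each coordinate is within distance less than $3d$ of the boundaries of at most one grid. So every point has depth at least $3d$ in some grid.

Since $C>0$, two channel inputs have different output laws. Call them "yes" and "no". Each grid in turn gets $\lceil\sqrt n\rceil$ steps, in which the encoder sends "yes" exactly when $\hat x_t$ has depth at least $2d$ in that grid. The receiver runs a likelihood test for each grid and selects the first one that passes, or a default if none does.

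Suppose $D<d$. A grid in which $\hat x$ has depth at least $3d$ gets only "yes". A grid in which it has depth at most $d$ gets only "no". So, except with probability $O(2^{-c\sqrt n})$, $\hat x$ has depth greater than $d$ in the selected grid. All the $\hat x_t$ then lie in one cube.

*Code phase.* The message of a cube with centre $\xi$ is "overflow" if $|\xi|>\rho$. Otherwise it is a word of $\mathcal U_\rho$ that drives $\xi$ into $B_{\rho/8}$.

The remaining $n-O(\sqrt n)$ steps use a channel code for at most $2^{nR}+3$ messages. Since $R<C$, its maximal error probability can be taken exponentially small in $n$ [17]. At time $t$, the encoder sends the current letter of the codeword for the cube containing $\hat x_t$.

There is one exception, which will ensure irreducibility. If $x_t$ lies in
$$\Omega_i=\{x:\operatorname{dist}(x^{(1)}/\sigma-i/2,\mathbb Z)<\theta\},\qquad i=0,1,$$
the encoder sends the current letter of the codeword for reset $i$. Here $x^{(1)}$ is the first coordinate and $\theta<1/4$.

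This is a stationary policy. Say that a block *succeeds* if:

- $D<d$;
- $\hat x$ has depth greater than $d$ in the selected grid;
- no state in the code phase lies in $\Omega_0\cup\Omega_1$;
- the message is decoded correctly.

The states within a block do not depend on that block's channel outputs, so the error bounds above hold conditionally on the plant noise. Also $\sup_bP(b+\sigma w_t\in\Omega_0\cup\Omega_1)\to0$ as $\theta\to0$. Take $n$ large, then $\theta$ small and $\kappa$ large. Uniformly in the starting state, in $\sigma$ and in the lists, we get
$$P(\text{failure})\le n^{-2},\qquad\mathbb E\log(1+D/\rho_0)\le1/n.\tag{9}$$

### Drift

At the start of a block, put $s=2|\hat x|/\rho$ and
$$V=\log(\rho/\rho_0)+2\cdot1_{\{s>1\}}\log(\Theta s)\ \in\{0\}\cup[1,\infty).$$
Primes refer to the next block.

If the block succeeds and sends a word, then $|x'-\xi|\le\delta\rho$. Hence
$$|\hat x'|\le\rho/8+\Gamma\delta\rho\le\rho'/2.$$
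So $V'=\log(\rho^-/\rho_0)\le V-1_{\{V>0\}}$.

If it succeeds and sends "overflow", then $s>1$ and $|\hat x'|\le2\Gamma|\hat x|$. So $\Theta s'\le2\Gamma s$, and
$$V'\le\log(\rho/\rho_0)+\log\Theta+2\log(2\Gamma s)=V+\log(4\Gamma^2/\Theta)\le V-1.$$

In every case, $\mathbf u'$ drives some point of $B_\rho$ into $B_\rho$. Therefore $|\hat x'|\le\rho+\Gamma(|\hat x|+D+\rho)$, which gives
$$\max(1,s')\le16\Gamma\max(1,s)(1+D/\rho_0).$$
Hence, even on failure,
$$V'\le V+3\log\Theta+2\log(16\Gamma)+2\log(1+D/\rho_0).$$
The constant terms are $O(n)$. With (9), conditionally on the starting state,
$$\mathbb EV'\le V-1_{\{V>0\}}+\beta,\qquad\beta=O(1/n).\tag{10}$$

Take $n$ so large that $\beta<1$. Let $\mathcal C$ be the set of block-start states with $V=0$. By (10) and optional stopping, $\mathcal C$ is reached almost surely from every state, and the mean return time is bounded on $\mathcal C$.

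### Recurrence

Let $\nu_i$ be Lebesgue measure on $B_{\rho_0/(2\Gamma)}$, paired with the block-start memory $(\rho_0,(u^\circ)^{n+i})$. It is carried by $\mathcal C$.

Start in $\mathcal C$ and fix $i$. Consider the event that all noises of the block except the last satisfy $|w_t|\le1$, all code-phase states lie in $\Omega_i$, and reset $i$ is decoded. Its probability is bounded below uniformly on $\mathcal C$.

On this event, $x'$ is a uniformly bounded vector plus $\sigma$ times the last noise. That noise is independent of the event and has a continuous positive density. So the law of the next block-start state dominates $c\nu_i$, for some $c>0$.

If the current block has length $n+i$, use reset $1-i$ and then reset $0$. This gives $P^{2n+1}(\zeta,\cdot)\ge c'\nu_0$ for all $\zeta\in\mathcal C$, so $\mathcal C$ is a small set. On the support of $\nu_0$ we also have $P^n(\zeta,\cdot)\ge c\nu_0$. As $\gcd(n,2n+1)=1$, the chain is aperiodic.

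An aperiodic chain with a small set that is reached almost surely from every state, and on which the mean return time is bounded, is positive Harris recurrent. It converges in total variation from every initial law [18, Chapters 9, 10, 13]. This proves the main assertion.

### The two special cases

We use the following covering fact. Given a matrix $G$, tile space by boxes aligned with its right singular vectors, with sides $\rho/(4\sqrt N\max(1,s_i))$. At most $c_1\|\wedge G\|$ boxes meet $B_{L\rho}$, where $c_1=(8L\sqrt N+2)^N$. Any difference $v$ of two points in one box satisfies
$$|v|\le\rho/4,\qquad|Gv|\le\rho/4.\tag{11}$$

For a linear plant, choose $K_0$ with $A+BK_0$ stable, and take $G=A^\ell$. In each box meeting $B_\rho$, pick $b\in B_\rho$ and use the controls $u_t=K_0(A+BK_0)^tb$. For $x_0$ in that box,
$$x_\ell=(A+BK_0)^\ell b+A^\ell(x_0-b).$$
This lies in $B_{\rho/2}$ for large $\ell$. So $\bar R\le\log\operatorname{spr}(\wedge A)$.

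For plant (2), put $a=\max(1,\sup\|Df\|)$. Cover $B_\rho$ by $O(a^{N\ell})$ balls of radius $\rho a^{-\ell}/2$. For the ball with centre $b$, use $u_0=-f(b)$ and then $u_t=-f(0)$. So $\bar R\le N\log a$. ∎

## 5. Proof of Theorem 2

If the limit law $\mu$ lies in $\mathcal O$, Theorem 1 gives $\mathcal I\ge\underline\Lambda(\mu)\ge\inf_{\mathcal O}\Lambda$. This is the lower bound.

For the upper bound, let $L\ge2$ bound $\|Df\|$.

**Lemma 9.** *Let $G=A_{\ell-1}\cdots A_1$, with $\|A_i\|\le L$. Suppose that $\|Df-A_i\|\le1/(\ell L^\ell)$ on $z_i+B_{L^\ell\rho}$ for $1\le i<\ell$. Then (2) has a steering list of length $\ell$ at scale $\rho$ with at most $c_1\|\wedge G\|$ words. The steered trajectories stay within $L^\ell\rho$ of $(0,z_1,\dots,z_{\ell-1})$.*

*Proof.* Put $z_\ell=0$. For each box of the covering (11), with centre $b$, use
$$u_0=z_1-f(0)-b,\qquad u_i=z_{i+1}-f(z_i)\quad(1\le i<\ell).$$
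Given $x_0\in B_\rho$, choose the box containing $f(x_0)-f(0)$. Then $v=x_1-z_1$ satisfies (11), and $|x_i-z_i|\le L^{i-1}|v|$.

We have $x_{i+1}-z_{i+1}=\tilde A_i(x_i-z_i)$, where $\tilde A_i$ is the mean of $Df$ over the segment from $z_i$ to $x_i$. By the hypothesis, the product of the $\tilde A_i$ differs from $G$ by at most 1 in norm. Thus $|x_\ell|\le|Gv|+|v|\le\rho/2$. ∎

Since $\bar R<\infty$, the next proposition completes the proof of Theorem 2.

**Proposition 10.** *Let $R_1>\inf_{\mathcal O}\Lambda$, and let a DMC have $C>\max(R_1,\bar R)$. For every $\varepsilon>0$ and all small $\sigma$, there is an ergodic stationary policy with limit law in $\mathcal O$ and $\limsup_T I_T/T\le R_1+\varepsilon$.*

*Proof.* **A periodic target.** Choose $\mu\in\mathcal O$ with $\Lambda(\mu)<R_1$. For large $m$,
$$\frac1m\int\log\|\wedge(Df(z_{m-1})\cdots Df(z_0))\|\,d\mu<R_1.$$
Also, for large $m$, the law of independent $m$-blocks drawn from $\mu$, with uniform phase, lies in $\mathcal O$.

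Let $(z_1,\dots,z_{\ell-1})$ be a long typical concatenation of such blocks, and let $G=Df(z_{\ell-1})\cdots Df(z_1)$. By the law of large numbers and submultiplicativity, the word $\mathbf z=(0,z_1,\dots,z_{\ell-1})$ satisfies
$$\mu_{\mathbf z}\in\mathcal O,\qquad c_1\|\wedge G\|\le2^{\ell R_1}.$$
Since $Df$ is continuous, Lemma 9 applies with $A_i=Df(z_i)$ at all small scales.

**The policy.** Run the construction of Section 4 with $R\in(\max(R_1,\bar R),C)$, taking $n$ to be a multiple of this $\ell$ as well. For small $\sigma$, build $\mathcal U_{\rho_0}$, and its assignment of words to cube centres, by repeated use of Lemma 9. It has at most $2^{nR_1}$ words. Keep the original lists at all higher scales.

Call a block *good* if it starts in $\mathcal C$ and succeeds. It then sends a word of $\mathcal U_{\rho_0}$. Summing (10), conditionally on the initial state, and using (9) shows that the expected long-run fraction of blocks that are not good is $O(1/n)$.

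**The limit law.** If two consecutive blocks are good, the trajectory in the second stays within $c_n\sigma$ of the periodic extension of $\mathbf z$, where $c_n$ does not depend on $\sigma$. So for any bounded Lipschitz function of finitely many coordinates, its integrals under the limit law and under $\mu_{\mathbf z}$ differ by $O(1/n+c_n\sigma)$. Such functions generate the weak topology. Taking $n$ large and then $\sigma$ small puts the limit law in $\mathcal O$.

**The information rate.** The chain rule and $H(y_{<T})\le H(q_{<T},y_{<T})$ give
$$I_T\le\sum_{t<T}H(q_t\mid q_{<t},y_{<t})\le-\mathbb E\sum_{t<T}\log Q_t(q_t\mid q_{<t},y_{<t})$$
for any probability kernels $Q_t$.

Outside code phases, take $Q_t$ uniform. In each code phase, use the conditional laws of an equal mixture of two distributions: the uniform law on all input strings, and the uniform law on the codewords for $\mathcal U_{\rho_0}$. A good block contributes at most $nR_1+O(\sqrt n)$, and every block contributes $O(n)$. Hence $\limsup_T I_T/T\le R_1+O(n^{-1/2})$. ∎

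## 6. Proof of Theorem 3

**Part (a).** Let $R>\lambda$. A high power of a nearly optimal product gives
$$G=DF(\omega_{\ell-1})\cdots DF(\omega_1),\qquad c_1\|\wedge G\|\le2^{\ell R}.$$
Given any $\rho$, put $z_i=s\omega_i$. The map $DF$ is continuous and constant on rays, so Lemma 9 applies once $s$ is large. Thus $\bar R\le\lambda$, and Theorem 4 gives (a).

**Part (b).** Let $f=F$ outside $B_r$, and let $L$ be a Lipschitz constant of $F^{-1}$.

Conditionally on $(x_0,y_0)$, the state $x_1$ has a positive density and is independent of the later noise. So it suffices to prove escape with positive probability when $x_1$ is instead uniform on some ball $B_\rho$. With this initial law, run the given policy on the plant with $F$ in place of $f$.

Let $W$ be the channel. Its capacity-achieving output law $Q^*$ satisfies $D(W(\cdot|q)\|Q^*)\le C$ for every input $q$ [17]. Hence
$$\imath_n=\sum_{t=1}^n\log\frac{W(y_t\mid q_t)}{Q^*(y_t)}$$
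has bounded increments with conditional means at most $C$. Fix $R\in(C,\lambda)$. By Azuma's inequality and a union bound, there is $b$, independent of $\rho$, such that the event
$$\mathcal E=\{\imath_n\le nR+b\text{ for all }n\ge0\}$$
has probability at least $3/4$.

Given $x_1$ and the noise, an output string has probability $2^{\imath_n}\prod_tQ^*(y_t)$. Therefore, for every $s>0$,
$$P(\mathcal E,\ |x_{n+1}|\le s)\le2^{nR+b}\sup_\varphi\frac{\operatorname{vol}(B_\rho\cap\varphi^{-1}B_s)}{\operatorname{vol}B_\rho}.\tag{12}$$
Here $\varphi$ ranges over compositions of $n$ maps of the form $F+\text{constant}$. These are injective and $C^1$ off a finite set, so (5) applies.

For $s=r\le\rho$, the ratio in (12) is at most
$$\min\{c2^{-n\lambda},\ (2rL^n/\rho)^N\}.$$
By dominated convergence, the sum of (12) over $n\ge0$ tends to 0 as $\rho\to\infty$. Fix $\rho$ so that this sum is below $1/4$.

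For every $s\ge\rho$, (5) shows that (12) is still summable. By Borel–Cantelli, $|x_t|\to\infty$ almost surely on $\mathcal E$.

So with probability at least $1/2$ the trajectory avoids $B_r$ and tends to infinity. On that event it is also the trajectory of the true plant. This proves (b).

The assertion about specifications follows from (b), Theorem 1, Proposition 10 and $\bar R\le\lambda$. ∎

**Example.** Let $F(x)=(3x^{(1)}+2x^{(2)}+|x|,\ x^{(1)})$ on $\mathbb R^2$. This map is bi-Lipschitz, and
$$DF(\omega)=\begin{pmatrix}3+\omega^{(1)}&2+\omega^{(2)}\\1&0\end{pmatrix}.$$
Here $\min\log|\det DF|=0$, so the minimum-determinant bound is vacuous.

Let $\alpha\approx2.679$ solve $\alpha^2=3\alpha+2-\sqrt{1+\alpha^2}$, and put $v=(\alpha,1)$. Every $DF(\omega)$ is nonnegative and satisfies $DF(\omega)v\ge\alpha v$ entrywise. Hence $\lambda\ge\log\alpha$. For $\omega=-v/|v|$, one eigenvalue is $\alpha$ and the other has modulus below 1. So the threshold is exactly $\log\alpha\approx1.42$ bits, whatever $f$ does on a bounded set.

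## 7. Proof of Theorem 5

Let $T$ be a large integer, let $\sigma=T^{-1/2}$, and let the $w_t$ be standard Gaussian. Call $x$ *flat* if $\operatorname{dist}(x,\mathbb Z)\le1/4$, and *steep* if $\operatorname{dist}(x,\mathbb Z)\ge1/4+T^{-2}$.

Choose $f$ with $f(0)=0$ and $f'$ smooth and 1-periodic, such that:

- $1\le f'\le2^{T^2+1}$ everywhere;
- $f'=1$ at flat points and $f'\ge2^{T^2}$ at steep points;
- $M=\int_0^1f'$ is an integer.

Then $f(x+1)=f(x)+M$, and $f(x)\equiv x\pmod1$ at flat points.

**An erasure channel fails.** Take packets of $\lceil C_0T\rceil$ bits, each delivered independently with probability $1/T$. The capacity lies in $[C_0,C_0+1]$.

With probability at least $1/4$, the packets at times $t,\dots,t+T-1$ are all erased. Given this and the past, the controls at these times are fixed. If $x_t,\dots,x_{t+T}$ are all flat, then
$$x_{t+T}\equiv x_t+\sum_{s=t}^{t+T-1}u_s+\sigma\sum_{s=t}^{t+T-1}w_s\pmod1.$$
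The last term is standard Gaussian, so the right side is flat with conditional probability at most $0.51$.

For $s\ge1$, the density of $x_s$ modulo 1 is $O(\sqrt T)$. So for $t\ge1$, the probability that some state in the window is neither flat nor steep is $O(T^{-1/2})$.

For large $T$, each such window of $T+1$ states therefore contains a steep state with probability at least $1/10$. Any limit law would satisfy
$$\int\log f'\,d\mu\ge\frac{T^2}{10(T+1)}>C_0+1.$$
This contradicts Theorem 1.

**Five noiseless bits suffice.** The encoder maintains a decomposition $x_t=k_t+\xi_t$, with $k_t\in\mathbb Z$ and $k_0=0$. It rounds $f(\xi_t)$ to a multiple of $1/8$:
$$f(\xi_t)=j_t+d_t+e_t,\qquad j_t\in\mathbb Z,\quad d_t\in\{-\tfrac48,\dots,\tfrac38\},\quad|e_t|\le\tfrac1{16}.$$
Three bits send $d_t$ at once.

The integer $j_t$ gets a prefix codeword, of length 1 if $j_t=0$ and of length $O(\log(2+|j_t|))$ otherwise. The codeword joins a first-in first-out queue served at two bits per step. Exactly one codeword arrives per step, so the receiver knows when the queue is empty.

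The controller applies $u_t=-d_t-\sum M^{t-s}j_s$, summing over the codewords whose transmission ends at time $t$. By induction, we can take
$$\xi_{t+1}=e_t+\sigma w_t,\qquad k_{t+1}=\sum_{s\le t\text{ still queued}}M^{t-s}j_s.$$
Since $e_t$ is a bounded function of $\xi_t$, the chain $(\xi_t)$ satisfies Doeblin's condition. It therefore couples in finite time with a stationary ergodic version.

We have $j_t=0$ unless $|w_{t-1}|>\sqrt T/8$. In that case the codeword has length $O(T^2+\log(2+|w_{t-1}|))$. So the stationary mean length tends to 1 as $T\to\infty$, and it is below 2 for large $T$.

By Loynes' theorem [19], a queue with stationary ergodic arrivals whose mean is below the service rate couples in finite time with a finite stationary queue. Hence $x_t$ can be coupled to agree eventually with a stationary process. In particular, it is AMS. ∎

## References

1. S. Yüksel, Stationary and ergodic properties of stochastic non-linear systems controlled over communication channels, arXiv:1506.04013.
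2. S. Tatikonda, S. Mitter, Control under communication constraints, *IEEE Trans. Automat. Control* 49 (2004).
3. G. Nair, R. Evans, Stabilizability of stochastic linear systems with finite feedback data rates, *SIAM J. Control Optim.* 43 (2004).
4. S. Yüksel, Characterization of information channels for asymptotic mean stationarity and stochastic stability of non-stationary/unstable linear systems, arXiv:1201.5360.
5. C. Kawan, S. Yüksel, Invariance properties of controlled stochastic nonlinear systems under information constraints, arXiv:1901.02825.
6. N. Garcia, C. Kawan, S. Yüksel, Ergodicity conditions for controlled stochastic non-linear systems under information constraints, arXiv:1912.06351.
7. N. Garcia, C. Kawan, S. Yüksel, Ergodicity of controlled stochastic nonlinear systems under information constraints: refined bounds via splitting, arXiv:2109.01968.
8. G. Nair, R. Evans, I. Mareels, W. Moran, Topological feedback entropy and nonlinear stabilization, *IEEE Trans. Automat. Control* 49 (2004).
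9. A. Da Silva, C. Kawan, Invariance entropy of hyperbolic control sets, *Discrete Contin. Dyn. Syst.* 36 (2016).
10. C. Kawan, Control of chaos with minimal information transfer, arXiv:2003.06935.
11. E. U. Atay, V. Chandrasekaran, V. Kostina, Rate-cost tradeoffs in nonlinear control, arXiv:2604.20369.
12. A. Sahai, S. Mitter, The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I, arXiv:cs/0601007.
13. R. Brockett, D. Liberzon, Quantized feedback stabilization of linear systems, *IEEE Trans. Automat. Control* 45 (2000).
14. J. Bochi, M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, *Ann. of Math.* 161 (2005).
15. J. Bochi, I. D. Morris, Continuity properties of the lower spectral radius, arXiv:1309.0319.
16. R. Plastock, Homeomorphisms between Banach spaces, *Trans. Amer. Math. Soc.* 200 (1974).
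17. R. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968, Chapters 4–5.
18. S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
19. R. Loynes, The stability of a queue with non-independent inter-arrival and service times, *Proc. Cambridge Philos. Soc.* 58 (1962).
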